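# Two-Cluster States Determine the End of Hysteresis in Explosive Synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A star of Kuramoto oscillators with frequencies proportional to degrees synchronizes explosively, and its hysteresis ends when the locked state becomes globally attractive. We determine this coupling exactly for every even number $K\ge4$ of leaves. Above it almost every initial condition locks, and below it an open set of initial conditions never does. The threshold is set by two equal clusters of leaves. It is strictly larger than the accepted value $(K-1)\omega/\sqrt{2K+1}$, and it grows as $0.765\ldots\omega\sqrt K$ for even and odd $K$ alike.

---

When the frequencies of coupled oscillators are tied to their degrees, synchronization sets in abruptly and with hysteresis [1]. The star is the simplest network with this behavior and the usual model of a hub. Zou *et al.* [2] traced its hysteresis to the basin of the locked state. This state exists above a backward coupling $\lambda_c^b$ and, they argued, becomes globally attractive above a forward coupling $\lambda_c^f\propto\omega\sqrt K$. The prefactor, $0.6989$ for adiabatic sweeps, was fitted to simulations.

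The sharpest later results use the Watanabe–Strogatz reduction [3,4]. Vlasov, Zou and Pereira [5] solved the thermodynamic limit with uniformly distributed constants of motion, and found that incoherence disappears at $(K-1)\omega/\sqrt{2K+1}$. Chen *et al.* [6] obtained the same value for finite stars from an approximate order parameter equation, and identified it with the onset of global attraction. Both analyses follow one choice of the constants. Global attraction concerns all choices, and for a general choice equations of this type can be chaotic [4].

In this Letter, we find the onset of global attraction in the finite star without approximation. We represent solutions as curves in the hyperbolic plane, building on Refs. [4,8], and show that two equal clusters resist locking longer than any other configuration. The proof compares the two contact points of an inscribed disk, in the spirit of the noncollapsing estimates of Ref. [9].

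The hub and the leaves $1\le j\le K$ obey

$$\dot\phi_{K+1}=K\omega+\lambda\sum_{j=1}^K\sin(\phi_j-\phi_{K+1}),\qquad \dot\phi_j=\omega+\lambda\sin(\phi_{K+1}-\phi_j),$$

with $\omega,\lambda>0$. Put $\theta_j=\phi_{K+1}-\phi_j$ and measure time in units of $1/\lambda$. Then

$$\dot\theta_j=\mu-\sin\theta_j-\sum_{k=1}^K\sin\theta_k,\qquad \mu=\frac{(K-1)\omega}{\lambda}.\tag{1}$$

Equations of this form also describe Josephson arrays with a resistive load [7]. We write $n=K+1$ and say that a solution *locks* if it converges to an equilibrium of Eq. (1). The locking manifold $M_a$ is the state $\theta_1=\dots=\theta_K=a=\arcsin(\mu/n)$.

***Main Results:*** Define

$$F(x)=\int_0^x\cosh^{n}u\,du,\qquad \mu_K=\min_{x>0}\frac{F'(x)}{F(x)},\qquad \lambda_*=\frac{(K-1)\omega}{\mu_K}.$$

Let $\lambda_c^f$ be the supremum of the couplings at which some solution with pairwise distinct leaf phases fails to lock.

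**Theorem.** *Let $K\ge4$.*

*(i) If $\lambda>\lambda_*$, every solution with pairwise distinct leaf phases locks, and almost every solution converges to $M_a$.*

*(ii) If $K$ is even and $\lambda<\lambda_*$, there is a nonempty open set of initial conditions for which every $\theta_j\to\infty$. Hence $\lambda_c^f=\lambda_*$.*

*(iii) $\lambda_*>(K-1)\omega/\sqrt{2K+1}$.*

*(iv) For odd $K$, $(K-1)\omega/(\mu_{K-1}+1)\le\lambda_c^f\le\lambda_*$. As $K\to\infty$ through all integers,*

$$\frac{\lambda_c^f}{\omega\sqrt K}\to\sqrt2\,\max_{x>0}\,e^{-x^2}\!\int_0^xe^{u^2}du=0.765\ldots$$

For example, $K=4$ gives $\lambda_c^f=6\omega/\big(5\sqrt{3-\sqrt3}\,\big)\approx1.066\,\omega$, whereas Refs. [5,6] give $\omega$. For large $K$ their prefactor is $1/\sqrt2=0.707\ldots$

***Backward Continuation – Locked States:*** Equation (1) can be written as

$$\dot\theta=-(\mathbb 1+\mathbf 1\mathbf 1^{T})\nabla V,\qquad V=-\sum_j\Big(\frac{\mu}{n}\theta_j+\cos\theta_j\Big).$$

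Its equilibria satisfy $\sin\theta_j=\mu/n$, which gives the known threshold $\lambda_c^b=(K-1)\omega/(K+1)$ [1,2]. For $\mu<n$ they are isolated, and the eigenvalues of the Jacobian have the signs of the numbers $-\cos\theta_j$. Thus $M_a$ is a sink, and every other equilibrium attracts a set of measure zero.

All $\theta_j$ solve the same scalar periodic equation, so their differences stay bounded. By the gradient structure, *a solution locks as soon as one $\theta_j$ stays bounded on the real line.*

***Forward Continuation – From Phases to Curves:*** Fix points $\xi_1,\dots,\xi_K$ on the ideal boundary of the hyperbolic plane. Their Busemann functions $b_j$ satisfy $|\nabla b_j|=1$ and $\operatorname{Hess}b_j=\mathbb 1-\nabla b_j\otimes\nabla b_j$. Put $U=\sum_jb_j$.

Consider a unit-speed curve with tangent $T$, normal $N$ and curvature $\kappa$, where $\nabla_TT=-\kappa N$. Define $\theta_j$ by $\nabla b_j=\cos\theta_j\,T+\sin\theta_j\,N$. Differentiation gives $\dot\theta_j=\kappa-\sin\theta_j$. Hence Eq. (1) holds exactly when

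$$H:=\kappa+\partial_NU=\mu.\tag{2}$$

For a fixed frame $(T,N)$, the map $\xi_j\mapsto\theta_j$ is a diffeomorphism of circles. So every solution arises in this way, and distinct phases correspond to distinct $\xi_j$. On Jordan curves we always take $N$ outward.

Two equal clusters correspond to placing half of the $\xi_j$ at each end of a geodesic. In Fermi coordinates with metric $dx^2+\cosh^2x\,dz^2$ we then have $U=K\log\cosh x$. Writing $T=\cos\psi\,e_x-\sin\psi\,e_z$ and $N=\sin\psi\,e_x+\cos\psi\,e_z$ gives

$$\dot x=\cos\psi,\qquad \dot\psi=\mu-n\tanh x\sin\psi,\qquad \dot z=-\frac{\sin\psi}{\cosh x}.\tag{3}$$

This system makes sense for every $K$, and it conserves $I=F'(x)\sin\psi-\mu F(x)$.

The odd function $g=F/F'$ satisfies $g'=1-ng\tanh x$, so each of its critical points in $x>0$ is a strict maximum. The identity $nF=\sinh x\cosh^Kx+K\int_0^x\cosh^{K-1}u\,du$ shows that $g\to1/n$ from above. Hence $g$ increases to a unique maximum $1/\mu_K$, attained at the point $x_K$ with $n\tanh x_K=\mu_K$.

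Integrating $(\sinh x\cosh^Kx)'=\cosh^nx\,(1+K\tanh^2x)$ gives

$$\frac{\tanh x}{g(x)}=1+Km(x),\qquad \tfrac13\tanh^2x\le m(x)<\tanh^2x\quad(x>0).\tag{4}$$

Here $m$ is the mean of $\tanh^2$ on $[0,x]$ with weight $\cosh^n$, so it is increasing. The lower bound holds because the weight is increasing in the variable $\tanh$. In particular,

$$ng>\tanh x\quad\text{and}\quad \mu_K^2\,g>n\tanh x\qquad(0<x<x_K).\tag{5}$$

***Forward Continuation – Drift below the Threshold:*** We prove (ii). Let $\mu>\mu_K$. On the level $I=0$, $\sin\psi=\mu g(x)$ reaches $1$ before $x$ reaches $x_K$, and $\dot\psi=\mu g'>0$ throughout. The trajectory is therefore a Jordan curve, symmetric about $x=0$ and about some line $z=z_0$. We show that it is surrounded by trapped trajectories once the clusters are split slightly.

On a nearby level $I$, the coordinate $z$ changes in one turn by

$$D(I)=-\int_0^{2\pi}\frac{\sin\psi\,d\psi}{\mu\cosh x-n\sinh x\sin\psi}.$$

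We have $D(0)=0$, and $\partial x/\partial I=-1/(F'\dot\psi)$ at fixed $\psi$. By Eq. (5),

$$A:=D'(0)=\int_0^{2\pi}\frac{\sin\psi\,(n\sin\psi-\mu\tanh x)}{F'\cosh x\;\dot\psi^{3}}\,d\psi>0.$$

Use the half-plane coordinate $\zeta=ie^{z-i\gamma}$, with $\tan\gamma=\sinh x$. The clusters sit at $0$ and $\infty$, and $b_j=\log(|\zeta-\xi_j|^2/\operatorname{Im}\zeta)$ for finite $\xi_j$. Move two of the points to $\pm\epsilon/2$ and two to $\pm2/\epsilon$. Allow all points a further displacement of at most $\epsilon^4$, measured in $1/\xi$ near infinity. Up to a constant, $U$ changes on compact sets by

$$\delta U=\epsilon^2\cosh2z\cos2\gamma+O(\epsilon^4).$$

Now $\dot I=-F'\cos\psi\,\partial_N\delta U$. Along the unperturbed orbit,

$$\partial_N(\cosh2z\cos2\gamma)=\frac{d}{dt}(\sinh2z\sin2\gamma),\qquad \frac{d}{dt}(F'\cos\psi)=F'(n\tanh x-\mu\sin\psi).$$

Integrate by parts and use the symmetry about $z_0$. For $I=O(\epsilon)$, one turn changes $I$ by $-\epsilon^2B\sinh2z_0+O(\epsilon^3)$, where

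$$B=\oint\cosh 2(z-z_0)\,\sin2\gamma\;F'\,(\mu\sin\psi-n\tanh x)\,dt>0,$$

again by Eq. (5).

Take the section $\psi=0$, with coordinates $p=I/\epsilon$ and $z_0$ (that is, $z$ minus a constant). The return map is

$$(z_0,p)\mapsto(z_0+\epsilon Ap,\;p-\epsilon B\sinh2z_0)+O(\epsilon^2),$$

with errors bounded in every $C^r$ norm on compact sets. To this order it is the time-$\epsilon$ map of a hard-spring oscillator, whose period decreases strictly with amplitude. In action-angle variables on a suitable annulus it reads

$$(\varphi,\mathcal A)\mapsto(\varphi+\epsilon\,\Omega(\mathcal A),\,\mathcal A)+O(\epsilon^2),\qquad\Omega'\ne0.$$

Moser's small twist theorem [11] gives such a map an invariant curve around the annulus for small $\epsilon$, provided every closed curve around the annulus meets its image. This condition holds. The flow (2) has divergence $-\sum_j\cos\theta_j=-\dot U$ with respect to Liouville measure, so it preserves $e^U$ times that measure. The return map therefore preserves a smooth area form.

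The trajectory through $(z_0,p)=(0,0)$ is thus trapped, and its tangent makes a full turn at each return. Hence every $\theta_j\to\infty$. This holds for one fixed frame and an open set of $(\xi_1,\dots,\xi_K)$, and so for an open set of initial phases. This proves (ii).

***Forward Continuation – Locking above the Threshold:*** The converse rests on the following geometric statement. We prove it in the next two sections, together with the inequality $\mu_K^2<2K+1$, which is (iii).

**Proposition.** *If $0<\mu<\mu_K$, no Jordan curve satisfies $H=\mu$, whatever the points $\xi_j$.*

We also use a standard barrier principle (compare Ref. [12]).

**Lemma 1.** *If a smooth Jordan curve with $H<\mu$ lies inside one with $H>\mu$, then a Jordan curve with $H=\mu$ lies between them.*

*Proof.* Minimize $\int_{\partial E}e^U-\mu\int_Ee^U$ over sets of finite perimeter that contain the inner region and lie in the outer one. Each barrier has a collar foliated by curves with the same strict inequality, and the unit normals of these curves satisfy $\operatorname{div}(e^UN)=e^UH$. By the divergence theorem, a minimizer contains the inner collar and avoids the outer one. By interior regularity [13], its boundary consists of smooth embedded curves with $H=\mu$. Take the outer boundary of the component that contains the inner region. ∎

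*Proof of (i).* Let $\mu<\mu'<\mu_K$, let the $\xi_j$ be distinct, and let $r$ be the distance from a fixed origin. As $r\to\infty$, $\partial_rb_j\to1$ uniformly away from $\xi_j$. Also $\partial_rb_j\ge-1$ everywhere. Large circles therefore have

$$H=\coth r+\partial_rU\ge K-1-o(1)>\mu',\tag{6}$$

since $\mu_K<\sqrt{2K+1}\le K-1$.

Suppose a forward trajectory is bounded. It then returns arbitrarily close to an earlier position and direction. Interpolating between the two nearby arcs gives a smooth closed curve with $|H|<\mu'$, which we perturb to have only transversal double points.

Take the boundary of the unbounded component of its complement, with $N$ pointing into that component. The smooth arcs have $H<\mu'$, because reversing $N$ only changes the sign of $H$. The corners are reentrant, so rounding them adds only negative curvature. We obtain a smooth Jordan curve with $H<\mu'$. Lemma 1 and Eq. (6) then give a Jordan curve with $H=\mu'$, contrary to the Proposition.

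So the trajectory is unbounded. Where $\dot r=0$ we have $\ddot r\ge\coth r+\partial_rU-\mu$. By Eq. (6) and continuity, there are $R,\delta>0$ such that $\ddot r\ge\delta$ whenever $r\ge R$ and $|\dot r|\le\delta$. Hence eventually $\dot r\ge\delta$.

The polar angle moves at speed at most $1/\sinh r$, so the trajectory converges to a boundary point $\xi$. For any $\xi_j\ne\xi$ we have $|\nabla b_j-\nabla r|\to0$. Thus $\cos\theta_j>0$ eventually, $\theta_j$ is bounded, and the solution locks. Coinciding phases and the stable manifolds of the other equilibria have measure zero, so almost every solution tends to $M_a$. ∎

***Inscribed Disks – Equations for a Cap:*** Suppose that $\Gamma$ is a Jordan curve with $H=\mu<\mu_K$. It solves an analytic differential equation, so it is analytic. For a disk of radius $\rho$ write

$$c=\cosh\rho,\quad s=\sinh\rho,\quad v=nc-\mu s,\quad w=\mu c-ns.$$

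Then $dv/d\rho=-w$ and $n-cv=sw$. The function $w$ is positive exactly for $\rho<\rho_\mu:=\operatorname{artanh}(\mu/n)$, and $\rho_\mu<x_K$. Moreover $v\ge\sqrt{n^2-\mu^2}>K$ by (iii), which is proved independently in Lemma 3.

Along a circle with polar angle $\beta$, the phases advance at the rate of a Poisson kernel,

$$P_j:=\frac{d\theta_j}{d\beta}=c-s\sin\theta_j=\frac1{c+s\cos(\beta-\beta_j)},$$

where $\beta_j$ is the direction of $\nabla b_j$ at the center. Put $P=K^{-1}\sum_jP_j$. Where the circle touches $\Gamma$ from inside, Eq. (2) gives

$$c-\kappa s=v-KP\ge0,\tag{7}$$

with equality exactly when the contact is osculating. In particular $\Gamma$ is not a circle, since $P$ has mean $1$ and $v>K$.

A *cap* is an inscribed disk together with an arc of $\Gamma$ between two of its contact points. Let the corresponding arc of the circle be $|\beta|\le\alpha$, where $0<\alpha<\pi$, and define

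$$\chi=\frac12\int_{-\alpha}^{\alpha}P\,d\beta,\qquad\sigma=\frac\chi\alpha .$$

Thus $2\chi$ is the advance of the mean phase across the cap. With $\operatorname{sinc}u=\sin u/u$, we also set

$$\psi=\arg(\cos\alpha+ic\sin\alpha),\quad \tan\gamma=s\sin\alpha,\quad P_0=c\cos^2\gamma,\quad q=\cot\alpha\,\operatorname{sinc}2\gamma .$$

Geometrically, $\psi$ is the angle between $\Gamma$ and the chord, and $\tan\gamma=\sinh x$, where $2x$ is the chord length. Since $\partial_\alpha\psi=P_0$ decreases on $(0,\pi/2]$, the ratio $\psi/\alpha$ decreases there from $c$ to $1$.

The next lemma is the step that singles out two clusters. Its bound is attained when every $\beta_j$ is $0$ or $\pi$.

**Lemma 2.** *For every cap, $\frac12[P(\alpha)+P(-\alpha)]\ge\ell:=P_0+q(\chi-\psi)$. Moreover,*

$$\ell=\frac1c+\operatorname{sinc}2\gamma\left[(\sigma-1)\,\alpha\cot\alpha+\cos^2\alpha\int_0^\rho\frac{\arctan(\sinh u\sin\alpha)}{\sin\alpha\,\cosh^2u}\,du\right].\tag{8}$$

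*Hence $\ell\ge1/c+q(\chi-\alpha)$. For fixed $\rho$ and fixed $\sigma\ge1$, $\ell$ is nonincreasing in $\alpha\in(0,\pi/2]$.*

*Proof.* Since $\ell$ is affine in $\chi$, it suffices to prove the bound for one kernel $P_j$. Its half integral $\chi_j$ satisfies

$$\cot\chi_j=\frac{c\cos\alpha+s\cos\beta_j}{\sin\alpha}.$$

The values $\cos\beta_j=\pm1$ give $\chi_j=\psi\mp\gamma$, so $\chi_j=\psi+\delta$ with $|\delta|\le\gamma$. Differentiating in $\alpha$ gives

$$\tfrac12[P_j(\alpha)+P_j(-\alpha)]=c\sin^2\chi_j+\cot\alpha\sin\chi_j\cos\chi_j=c\cos^2\delta+\cot\alpha\sin\delta\cos\delta .$$

This exceeds $P_0+q\delta$ by

$$c(\sin^2\gamma-\sin^2\delta)+\delta\cot\alpha\,(\operatorname{sinc}2\delta-\operatorname{sinc}2\gamma).$$

We have $|\cot\alpha|\le c\cot\gamma$. Also $0\le-\frac{d}{du}\operatorname{sinc}2u\le2\sin^2u/u$ on $(0,\pi/2)$. The second term is therefore at most

$$c\int_{|\delta|}^\gamma u\cot u\,\frac{2\sin^2u}{u}\,du=c(\sin^2\gamma-\sin^2\delta)$$

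in absolute value. This proves the bound.

Next, $\partial_\rho\psi=\cos\alpha\tanh\rho\,\partial_\rho\gamma$. Integration by parts at fixed $\alpha$ gives

$$\psi-\alpha=\cos\alpha\Big[\gamma\tanh\rho-\int_0^\rho\gamma(u)\operatorname{sech}^2u\,du\Big].$$

Since $q\gamma\cos\alpha\tanh\rho=P_0-1/c$, Eq. (8) follows. For $\sigma\ge1$, each factor in Eq. (8) is nonnegative and nonincreasing on $(0,\pi/2]$. ∎

Now consider a smooth family of caps with nonosculating contacts, and let $y_1,y_2>0$ be the values of Eq. (7) at the two contacts. The inner parallel curve of $\Gamma$ at depth $\rho$ has length element $y_i\,dt$ and curvature $(1/y_i-c)/s$. The center moves along the bisector of the two radii. If it moves away from the cap at unit speed, then:

- $\rho$ grows at rate $\cos\alpha$;
- the $i$th contact extends the arc at speed $\sin\alpha/y_i$;
- the $i$th radius turns at rate $\sin\alpha\,(1/y_i-c)/s$.

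At the $i$th contact, the mean phase advances along $\Gamma$ at rate $(P-y_i)/s=(v-ny_i)/(Ks)$.

Let $y$ be the harmonic mean of $y_1$ and $y_2$. From now on a dot denotes the derivative with respect to half the length of the cap's arc. The rates above give

$$\dot\rho=y\cot\alpha,\qquad s\dot\alpha=1-cy,\qquad Ks\dot\chi=v-ny,\qquad s\dot\psi=P_0-y,\tag{9}$$

where the last equation follows from the first two. The harmonic mean is at most the arithmetic mean, so Eq. (7) and Lemma 2 give

$$0<y\le v-K\ell.\tag{10}$$

Wherever $\alpha<\pi/2$, Eq. (9) also yields

$$\frac{d\sigma}{d\rho}=\frac{\tan\alpha}{Ks\,\alpha}\left[\frac{v-K\sigma}{y}-n+K\sigma c\right].\tag{11}$$

***Inscribed Disks – Comparison with Two Clusters:*** Equations (9) admit solutions with $\chi=\psi$ and $y=v-KP_0$. Use the relations

$$\sinh x=s\sin\alpha,\qquad\tanh x=\tanh\rho\sin\psi,\qquad\cos\alpha=\cosh x\cos\psi.$$

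In the variables $(x,\psi)$, these solutions obey exactly the first two equations of (3).

We take $\mu=\mu_K$ and the heteroclinic orbit $\sin\psi=\mu_Kg(x)$, $0<x<x_K$. By Eq. (4), $\tanh\rho=(1+Km)/\mu_K$ on this orbit. So $\rho$ increases from $\rho_0=\operatorname{artanh}(1/\mu_K)$ to $x_K$. Denote the values of $\alpha,\sigma,y,v,P_0$ on the orbit, as functions of $\rho$, by $\alpha_*,\sigma_*,y_*,v_*,P_*$. Then

$$y_*=v_*-KP_*=Kc\,(\tanh^2x-m)>0.\tag{12}$$

**Lemma 3.** *On $(\rho_0,x_K)$, $\max(1,P_*)<\sigma_*<v_*/K$, and $\sigma_*$ is nonincreasing. Moreover, $\mu_K^2<2K+1$.*

*Proof.* We work on the orbit and omit the stars. The lower bounds hold because $\psi>\alpha$ and $\sigma$ is the mean over $[0,\alpha]$ of the decreasing function $P_0$.

The quantity $J=v\alpha-K\psi$ vanishes at $\rho_0$. By Eq. (9), $dJ/d\rho=w(\tan\alpha-\alpha)>0$. This gives $\sigma<v/K$. As $\rho\to x_K$ we have $\alpha,\psi\to\pi/2$ and $v\to\sqrt{n^2-\mu_K^2}$. Hence $n^2-\mu_K^2>K^2$, which is (iii).

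By Eq. (11), the monotonicity of $\sigma$ is equivalent to

$$y\le\frac{\sigma-P_0}{\sigma c-1}.\tag{13}$$

The right side is nondecreasing in $\sigma$, because $cP_0\ge1$. The mean of $\sin^2\beta$ on $[0,\alpha]$ is at most $\sin^2\alpha/(2+\cos^2\alpha)$. Indeed, this is equivalent to $3\alpha\le2\tan\alpha+\sin\alpha\cos\alpha$, which follows by differentiation. Jensen's inequality now gives

$$\sigma\ge c\Big/\Big(1+\frac{s^2\sin^2\alpha}{2+\cos^2\alpha}\Big).$$

Substituting this into Eq. (13), it suffices to show that

$$\frac{y}{P_0}\le\sin^2\alpha\,\frac{1+\cos^2\alpha}{1+2\cos^2\alpha}.\tag{14}$$

The right side is at least $\frac23\sin^2\alpha$ and at least $1-\cos\alpha$.

If $n\tanh^2\rho\le1$, then $Ks^2\le1$. Equations (4) and (12) give $y/P_0\le\frac23K\sinh^2x\le\frac23\sin^2\alpha$.

If $n\tanh^2\rho\ge1$, consider $Q=\dot\psi^2\cosh^2x-n\cos^2\psi$. It vanishes at $x_K$, and Eq. (3) gives $dQ/dx=-K\dot\psi^2\sinh2x\le0$. Hence $Q\ge0$ on the orbit, and

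$$1-\frac y{P_0}=\dot\psi\tanh\rho\cosh^2x\ge\sqrt n\tanh\rho\cos\alpha\ge\cos\alpha .$$

So Eq. (14) holds in both cases. ∎

*Proof of the Proposition.* For a plane domain bounded by an analytic Jordan curve other than a circle, the centers of the maximal inscribed disks form a finite tree, the medial axis [10]. This applies here because hyperbolic disks are Euclidean disks in the Poincaré model. We count as vertices the finitely many disks with at least three contacts or with an osculating contact. Along an edge, each disk has exactly two contacts and Eqs. (9) and (10) hold.

Call a cap *elementary* if its arc contains no further contact. Each elementary cap starts an edge along which the arc shrinks. At the far end of that edge, either the two contacts merge or the limiting cap splits into one or more elementary caps.

We choose a path in the tree, starting at a largest inscribed disk. Its contacts do not lie in an open half circle, so its elementary caps have $\alpha\le\pi/2$. Their values of $\alpha$ and of $\chi$ both sum to $\pi$, so one of them has $\sigma\le1$. Follow this cap, and at each vertex continue with an elementary subcap of least $\sigma$. Since $\alpha$ and $\chi$ are additive, neither $\alpha$ nor $\sigma$ increases at a vertex.

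The path ends where the two contacts merge into an osculating contact. There Eq. (7) gives

$$\sigma\to v/K>1.\tag{15}$$

We show in four steps that this is impossible. Note that the path runs backward in the parameter of Eq. (9).

*Step 1: $\sigma\le1$ persists while $\rho\ge\rho_\mu$.* By Eq. (9),

$$Ks(\dot\chi-\dot\alpha)=v-K-(n-Kc)y.$$

This is positive if $n\le Kc$. Otherwise Eq. (10) and $\ell\ge1/c+q(\chi-\alpha)$ bound it below by

$$K(c-1)(v-n/c)+K(n-Kc)\,q\,(\chi-\alpha).$$

The first term is nonnegative for $\rho\ge\rho_\mu$. In both cases

$$\dot\chi-\dot\alpha\ge s^{-1}(n-Kc)_+\,q\,(\chi-\alpha).$$

By Gronwall's inequality, $\chi\le\alpha$ persists as the cap shrinks.

By Eq. (15), the path cannot end in this regime. It therefore starts in, or enters, the region $\rho<\rho_\mu$. At the entry point $\sigma\le1$. Also $\alpha\le\pi/2$ there, either by the choice of the starting cap or because $\rho$ decreases at points arbitrarily soon afterward.

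*Step 2: after entry, $\alpha<\pi/2$ and $\rho$ decreases.* At $\alpha=\pi/2$ we have $\ell=1/c$, so

$$s\dot\alpha\ge n-cv=sw>0\qquad\text{for }\rho<\rho_\mu.$$

A positive lower bound also holds nearby. Hence $\alpha$ cannot rise to $\pi/2$ as the cap shrinks, and $\rho$ decreases by Eq. (9).

*Step 3: after entry, $\chi\le\psi$ and $\rho>\rho_0$.* At entry $\chi\le\alpha\le\psi$. Along edges,

$$Ks(\dot\chi-\dot\psi)=v-KP_0-y\ge Kq(\chi-\psi),$$

so $\chi\le\psi$ persists. It also persists at vertices, where $\sigma$ does not increase and $\psi/\alpha$ does not decrease.

At the end of the path this gives $v/K\le c$, that is, $\mu\tanh\rho\ge1$. So the final radius exceeds $\rho_0$, and $\rho_0<\rho<x_K$ from entry onward.

*Step 4: after entry, $\sigma<\sigma_*(\rho)$.* This holds at entry, since $\sigma_*>1$, and it is preserved at vertices. Suppose that equality first occurs on an edge or at its far end.

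There $\psi/\alpha\ge\sigma_*$ by Step 3, so $\alpha\le\alpha_*$. The monotonicity in Lemma 2 gives $\ell\ge P_*$, and hence $y\le v-KP_*$. Since $v>v_*>K\sigma_*>KP_*$,

$$\frac{v-K\sigma_*}{y}\ge\frac{v-K\sigma_*}{v-KP_*}>\frac{v_*-K\sigma_*}{y_*}.$$

The bracket in Eq. (11) therefore strictly exceeds its value on the two-cluster orbit. That value is nonpositive by Lemma 3, and $\tan\alpha/\alpha\le\tan\alpha_*/\alpha_*$. It follows that $d\sigma/d\rho>d\sigma_*/d\rho$.

These bounds depend continuously on $(\rho,\alpha,\sigma)$, so the strict inequality also holds just before the point of equality. There $\sigma-\sigma_*$ is negative and decreases along the path, so it cannot reach zero.

Finally, Step 4 and Eq. (15) give $v/K\le\sigma_*<v_*/K<v/K$ at the end of the path. This contradiction proves the Proposition. ∎

***Large Stars:*** It remains to prove (iv). The upper bound for odd $K$ is (i). For the lower bound, take $\mu_{K-1}+1<\mu<K-1$. This interval is nonempty for $K\ge5$, by (iii).

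Two equal clusters of $K-1$ points in total admit a Jordan curve on which $H$ is a constant less than $\mu-1$. Adding one more point raises $H$ by at most $1$. After the points are separated slightly, the curve still has $H<\mu$. Large circles have $H\ge K-1-o(1)>\mu$. Lemma 1 gives a closed trajectory, which is a solution with distinct phases that never locks. Letting $\mu\downarrow\mu_{K-1}+1$ proves the bound.

As $n\to\infty$,

$$\sqrt n\,g(u/\sqrt n)\to e^{-u^2/2}\int_0^ue^{\tau^2/2}d\tau$$

locally uniformly. These functions are unimodal, so their maxima converge as well. Thus $\sqrt K/\mu_K$ tends to $\sqrt2$ times the maximum $0.54104\ldots$ of Dawson's integral. The two bounds for odd $K$ have the same asymptotics, which completes the proof of the Theorem.

In summary, for every even $K\ge4$ the locked state attracts almost every initial condition when $\lambda>\lambda_*$, and coexists with an open set of drifting states when $\lambda_c^b<\lambda<\lambda_*$. The value of Refs. [5,6] marks the loss of the uniform incoherent state, but drifting states near two equal clusters outlive it. Our threshold is a worst case over initial conditions. We have not estimated the volume of the last drifting states, and a typical sweep may jump earlier. The exact value for odd $K$, the boundary case $\lambda=\lambda_*$, nonidentical leaves and scale-free networks are not settled here.

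---

[1] J. Gómez-Gardeñes, S. Gómez, A. Arenas, and Y. Moreno, Phys. Rev. Lett. **106**, 128701 (2011).

[2] Y. Zou, T. Pereira, M. Small, Z. Liu, and J. Kurths, Phys. Rev. Lett. **112**, 114102 (2014).

[3] S. Watanabe and S. H. Strogatz, Physica D **74**, 197 (1994).

[4] S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, Chaos **19**, 043104 (2009).

[5] V. Vlasov, Y. Zou, and T. Pereira, Phys. Rev. E **92**, 012904 (2015).

[6] H. Chen, Y. Sun, J. Gao, C. Xu, and Z. Zheng, arXiv:1701.02592.

[7] K. Y. Tsang, R. E. Mirollo, S. H. Strogatz, and K. Wiesenfeld, Physica D **48**, 102 (1991).

[8] B. Chen, J. R. Engelbrecht, and R. Mirollo, J. Phys. A **50**, 355101 (2017).

[9] B. Andrews, Geom. Topol. **16**, 1413 (2012).

[10] H. I. Choi, S. W. Choi, and H. P. Moon, Pacific J. Math. **181**, 57 (1997).

[11] J. Moser, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 1 (1962).

[12] L. Andersson, M. Eichmair, and J. Metzger, arXiv:1006.4601.

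[13] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems* (Cambridge University Press, 2012).
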